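\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\prt}{\partial}

\begin{document}

\title{Riemann problem for the generalized Chen-Lee-Liu equation\\ across the threshold of modulational instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Riemann problem for the generalized Chen-Lee-Liu equation when one of the two uniform states is modulationally stable and the other is unstable. Such jumps lie outside the existing classification, which requires real Riemann invariants. We prove that the Whitham equations, now of mixed type, have a unique admissible self-similar solution for all these data, and that there are exactly six generic wave patterns. Five of them contain a two-phase region, and three contain a cnoidal shock with two real and two complex Riemann invariants. By the nonlinear steepest descent method we show that the exact solution approaches the predicted waves, with explicit error bounds, on all but at most six rays. The analysis also gives a necessary and sufficient condition for contact dispersive shock waves, together with the logarithmic drift of their phase.

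\medskip
\noindent\textbf{Keywords:} Chen-Lee-Liu equation, modulational instability, dispersive shock waves, Whitham modulation equations, Riemann-Hilbert problem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A sharp front of a light pulse in a nonlinear fiber splits into smooth rarefaction waves and widening oscillatory zones, known as dispersive shock waves (DSWs). To solve the \textit{Riemann problem} is to tell which sequence of such waves is produced by a given jump. Since the work of Gurevich and Pitaevskii \cite{gp}, the usual tool has been the Whitham modulation theory. For the nonlinear Schr\"odinger (NLS) equation the modulation system is hyperbolic in the defocusing case and elliptic in the focusing case \cite{egkk}. In both cases step data have also been studied rigorously \cite{jenkins,bks,bls} by the steepest descent method of Deift and Zhou \cite{dz,dvz}.

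Self-steepening allows both types of behavior in one medium. In the generalized Chen-Lee-Liu (CLL) equation
\begin{equation}\label{gCLL}
iq_t+\tfrac12q_{xx}-|q|^2q+i\delta|q|^2q_x=0,\qquad \delta>0,
\end{equation}
a uniform state with intensity $\rho=|q|^2$ and chirp $u=(\arg q)_x$ is modulationally stable for $u>-1/\delta$ and unstable for $u<-1/\delta$. Ivanov \cite{ivanov} classified the jumps between states with $u\ge-1/\delta$ in the Whitham approximation and checked the results numerically. His patterns include the contact (trigonometric) DSWs known from the modified Korteweg-de Vries equation \cite{marchant,ehs}. Related derivative NLS equations were treated, also for stable states, in Refs.~\cite{ik,kamch}, and the modulation approach was recently extended to higher-order equations and to wave interactions \cite{rgz,rg}. Rigorous results for this family concern a step between a plane wave and vacuum \cite{xfc}, and a genus-three sector of focusing type for two plane waves \cite{wcx}. Data that cross the stability threshold were called \textit{transsonic} by DiFranco, Miller and Muite, who studied special smooth profiles of this kind for the modified NLS equation in the semiclassical limit \cite{dmm,dm}. To our knowledge, the transsonic Riemann problem has not been solved, even formally.

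Here we solve it for Eq.~(\ref{gCLL}), for all positive intensities and all chirps with $(1+\delta u^L)(1+\delta u^R)<0$. As in Ref.~\cite{ivanov}, the initial phase is continuous. We do not assume the Whitham approximation: the patterns are derived from the exact solution given by inverse scattering. They cannot be assembled from the known one-phase elements, because five of the six contain a two-phase wave.

In Sec.~\ref{sec2} we construct the exact solution. Section~\ref{sec3} proves existence, uniqueness and monotonicity of the self-similar modulation solution, and Sec.~\ref{sec4} proves that it governs the long-time behavior. The elementary waves are described in Sec.~\ref{sec5} and assembled into patterns in Sec.~\ref{sec6}. Section~\ref{sec7} summarizes the results and their limits.

\section{Plane waves and the exact solution}\label{sec2}

\subsection{Plane waves}

Let $\sigma=1$ if the unstable state is on the left and $\sigma=-1$ if it is on the right. Put
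\begin{equation}\label{change}
q(x,t)=\delta^{-1/2}e^{-ix/\delta-it/(2\delta^2)}\,Q\big(\sigma(x+t/\delta),t\big).
\end{equation}
From now on $x$ is the first argument of $Q$, so that the state $L$ at $x<0$ is always unstable and the state $R$ at $x>0$ is stable. A ray $x/t=\zeta$ has velocity $\sigma\zeta-1/\delta$ in the original frame. The problem becomes
\begin{equation}\label{CLL}
iQ_t+\tfrac12Q_{xx}+inQ_x=0,\qquad n=\sigma|Q|^2,\qquad Q(x,0)=A_je^{iw_jx}\quad(j=L,R),
\end{equation}
with $A_j=\sqrt{\delta\rho^j}$ and $w_j=\sigma(u^j+1/\delta)$. We write $n_j=\sigma A_j^2$ and $c_j=n_j-w_j$. The two plane waves are $Q_j=A_j\exp[iw_jx-i(w_j^2/2+n_jw_j)t]$.

We use the Lax pair \cite{ws} in the form $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where
\begin{equation}\label{lax}
U=\begin{pmatrix}\frac i2(z+n)&Q\\ \sigma z\bar Q&-\frac i2(z+n)\end{pmatrix},\qquad
V=-\frac{z+n}{2}U+\begin{pmatrix}V_0&\frac i2Q_x\\-\frac i2\sigma z\bar Q_x&-V_0\end{pmatrix},
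\end{equation}
and $V_0=\sigma(Q\bar Q_x-\bar QQ_x)/4$. The plane waves are described by the matrices
\begin{equation}
H_j=\begin{pmatrix}z+c_j&-2iA_j\\-2i\sigma zA_j&-z-c_j\end{pmatrix},\qquad H_j^2=R_j^2=(z+c_j)^2-4n_jz .
\end{equation}
The zeros $n_j+w_j\pm2\sqrt{n_jw_j}$ of $R_j^2$, multiplied by $\sigma\delta$, are the Riemann invariants $\lambda_\pm^2$ of Ref.~\cite{ivanov}. In our case
\begin{equation}
R_L^2=(z-E)(z-\bar E),\quad \im E>0;\qquad R_R^2=(z-a)(z-b),\quad a<b,\quad \sigma a,\ \sigma b\ge0 .
\end{equation}

Let $y_j^\pm$ be eigenvectors of $H_j$ with eigenvalues $\pm R_j$. For large $z$ we take $R_j\sim z$ and
\begin{equation}
Y_j=(y_j^+,y_j^-)=\frac{1}{\sqrt{2R_j(R_j+z+c_j)}}\begin{pmatrix}R_j+z+c_j&2iA_j\\-2i\sigma zA_j&R_j+z+c_j\end{pmatrix},\qquad\det Y_j=1 .
\end{equation}
With $D(z)=(z+c_L)A_R-(z+c_R)A_L$ we have $\det(H_LH_R-H_RH_L)=-16\sigma zD^2$. Hence $H_L$ and $H_R$ can share an eigenvector only at $z=0$ and at the real zero $z_*$ of $D$, if there is one. The cross-ratio of the four eigenvectors is
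\begin{equation}\label{cross}
\mathcal A=\frac{\det(y_R^+,y_L^-)\det(y_L^+,y_R^-)}{\det Y_R\det Y_L}
=\frac12+\frac{(z+c_L)(z+c_R)-4\sigma zA_LA_R}{2R_LR_R},\qquad
\mathcal A(\mathcal A-1)=\frac{\sigma zD^2}{R_L^2R_R^2}.
\end{equation}
We define $\nu(z)$ by $e^{2\pi i\nu}=\mathcal A$. Near infinity we choose $\nu=O(1/z)$, and then both determinants in the numerator equal $e^{i\pi\nu}$.

\subsection{Riemann-Hilbert problem}\label{sec2b}

Put $f^*(z)=\overline{f(\bar z)}$, $K=\left(\begin{smallmatrix}0&1\\ \sigma z&0\end{smallmatrix}\right)$ and $M^\dagger=KM^*K^{-1}$. We call $M$ symmetric if $M^\dagger=M$, that is, if its rows have the form $(f,g)$ and $(\sigma zg^*,f^*)$.

Fix a large $r$ and cut the domain $|z|>r$ along the rays $\arg z=\pm\pi/4,\pm3\pi/4$. In the right, upper, left and lower sectors, respectively, set
\begin{equation}\label{Theta}
\Theta=Y_Lz^{\nu\sigma_3},\quad \big(y_R^+(-z)^\nu,\;y_L^-z^{-\nu}\big),\quad Y_R(-z)^{\nu\sigma_3},\quad \big(y_L^+z^\nu,\;y_R^-(-z)^{-\nu}\big),
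\end{equation}
where $\sigma_3=\mathrm{diag}(1,-1)$. This matrix is symmetric and $\det\Theta=1$. Let $\theta(x,t)=zx/2-z^2t/4$. We seek an entire symmetric matrix $\Phi(x,t;z)$ such that the first row of
\begin{equation}\label{RH}
M=\Phi\quad(|z|<r),\qquad M=\Phi\,\Theta\,e^{-i\theta\sigma_3}\quad(|z|>r)
\end{equation}
tends to $(1,0)$ at infinity. This is a Riemann-Hilbert (RH) problem for $M$. Neighboring matrices (\ref{Theta}) share a column, so the jumps on the rays are unipotent, and for $t>0$ they approach the identity at a Gaussian rate.

The jumps are analytic, unimodular and consistent at the vertices of the contour. The associated singular integral operator is therefore Fredholm of index zero in $L^2$ \cite{zhou}. Its invertibility follows from a vanishing argument (compare Ref.~\cite{jlps}). Let a row $(f,g)=O(1/z)$ satisfy the jump conditions. By symmetry $(\sigma zg^*,f^*)$ does too, so $ff^*-\sigma zgg^*$ is entire and tends to zero. On the half-axis $\sigma z<0$ this gives $|f|^2+|z||g|^2=0$, whence $f=g=0$. Thus $M$ exists and is unique for all $x$ and $t>0$. It is smooth in $x,t$, has a differentiable expansion in $1/z$, and $\det M=1$. In particular $M_{11}(0)=e^{-2i\phi}$ with real $\phi$. We define
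\begin{equation}\label{rec}
Q(x,t)=-\frac{i}{M_{11}(0)}\lim_{z\to\infty}zM_{12}.
\end{equation}

To verify Eq.~(\ref{CLL}), put $\Psi=e^{i\phi\sigma_3}M$ inside the circle and $\Psi=e^{i\phi\sigma_3}Me^{i\theta\sigma_3}$ outside. The jumps of $\Psi$ do not depend on $x,t$, so $U=\Psi_x\Psi^{-1}$ and $V=\Psi_t\Psi^{-1}$ are entire, traceless and symmetric. The expansion at infinity shows that $U$ has the form (\ref{lax}) with some real $\tilde n$ in place of $n$. Since $\theta_t+z\theta_x/2=0$, it also shows that $(V+zU/2)_{11}=i\phi_xz/2+O(1)$ and that $(V+zU/2)_{12}$ does not depend on $z$.

Evaluating $(\ln\Psi_{11})_x$ at $z=0$ and at infinity gives $-\phi_x=\tilde n/2$ and $\phi_x=\tilde n/2-n$, so $\tilde n=n$. The term linear in $z$ in the $(1,2)$ entry of $U_t-V_x+[U,V]=0$ then fixes $V_{12}$ as in (\ref{lax}). The $x$-equation gives $\Psi_{21}/\Psi_{11}=-i\sigma\bar Q+\sigma\bar Q_x/z+\dots$, and evaluating $(\ln\Psi_{11})_t$ at the same two points gives
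\[
-i\phi_t=V_0-\tfrac i4n^2,\qquad i\phi_t=V_0+\tfrac i4n^2+\tfrac\sigma2(\bar QQ_x-Q\bar Q_x).
\]
This yields the stated $V_0$. We have recovered the pair (\ref{lax}), and so $Q$ solves the CLL equation.

\subsection{Initial condition}

Let $x\ge0$ and let $t$ be small. Put $z_0=x/t+t^{-1/2}$ and $\epsilon=1/(z_0\sqrt t)\le1$. The plane wave $Q_R$ is obtained from formula (\ref{rec}) with $\Theta=Y_R$ and
\[
\Phi_R=e^{i\chi\sigma_3}\exp\Big[\frac i2\Big(x-\frac{z+n_R+w_R}{2}\,t\Big)H_R\Big],\qquad
\chi=\frac{n_R+w_R}{2}\,x-\frac{n_R^2+4n_Rw_R+w_R^2}{4}\,t .
\]
Move the vertex of the four rays to $z_0$, and let $\Theta_0$ be (\ref{Theta}) without the powers of $\pm z$. The matrix $N=\Phi\Theta_0Y_R^{-1}\Phi_R^{-1}$ equals $\Phi\Phi_R^{-1}$ in the left sector, so it has jumps only on the rays. There $|z|\ge z_0/\sqrt2$, and $\Phi_RY_Re^{-i\theta\sigma_3}$ is uniformly bounded, with $(1,2)$ entry $O(1/z)$. Hence the jump of $N$ is
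\[
I+\begin{pmatrix}O(|z|^{-1})&O(|z|^{-2}+|z|^{-1}\Gamma)\\O(|z|^{-1}+\Gamma)&O(|z|^{-1})\end{pmatrix},\qquad \Gamma=e^{-t|z-z_0|^2/4}.
\]

For the rescaled row $(N_{11},\sqrt{z_0}N_{12})$ the jump differs from $I$ by $O(z_0^{-1/2})$ in $L^\infty$ and by $O(\sqrt\epsilon)$ in $L^2$, and its $(1,2)$ entry is $O(\epsilon\sqrt{z_0})$ in $L^1$. The Neumann series gives $\lim zN_{12}=O(\epsilon)$ and $N_{11}(0)=1+O(\epsilon)$. The case $x\le0$ is the same with $L$ in place of $R$ and $z_0=x/t-t^{-1/2}$. By (\ref{rec}), for small $t$,
\begin{equation}\label{init}
|Q-Q_{R,L}|\le \frac{C\sqrt t}{|x|+\sqrt t}\qquad(\pm x\ge0).
\end{equation}
Thus $Q$ is smooth for all $t>0$, and its difference from the step tends to zero in $L^2(\mathbb R)$ as $t\to0$. This is the solution studied below.

\section{Self-similar solution of the Whitham modulation equations}\label{sec3}

On a ray $x/t=\zeta$ we have $\theta=-\frac t2(z^2/2-\zeta z)$. The modulation solution is encoded in a phase function $G$ (the $g$-function of Ref.~\cite{dvz}), which replaces $z^2/2-\zeta z$. We construct it by gluing half-planes, a classical device in the theory of quadratic differentials \cite{strebel,bertola}. In this section $a<b$ are arbitrary real numbers.

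\subsection{Phase functions}

Take nonnegative numbers $\ell,\ell_0,d,m,m_0$ with $\ell_0d=0$, and two half-planes $\Omega_\pm=\{(s,\eta):\eta>0\}$. Cut a slit $s=-m_0$, $0<\eta\le m$, in $\Omega_-$, and make three identifications:

$\bullet$ Glue the segments $0<s<\ell_0$ of $\prt\Omega_+$ and $\prt\Omega_-$. This gives an arc $I$.

$\bullet$ Fold the segment $\ell_0<s<\ell_0+2\ell$ of $\prt\Omega_+$ at its midpoint. This gives an arc $B$, the band.

$\bullet$ Glue the ray $s>\ell_0+2\ell+d$ of $\prt\Omega_+$ to the ray $s>\ell_0$ of $\prt\Omega_-$ by translation. This gives an arc $J$.

\noindent The rest of the boundary stays free. Set $dG=d(-s\pm i\eta)$ and $h=\im G=\pm\eta$ on $\Omega_\pm$.

The double of this surface is a sphere with one puncture, near which $\sqrt G$ is a coordinate. Hence the surface is conformally the half-plane $\im z>0$. For given $\zeta$ we fix $z$ and a real constant in $G$ by requiring $G=z^2/2-\zeta z+O(1/z)$.

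The following points are marked: the image $\mu$ of the point $s=0$ of $\prt\Omega_-$; the foot $\alpha$ and the tip $E_0$ of the band; the ends $a_0\le\beta\le\mu$ of the image of the slit; and the image $\gamma$ of its tip. A cone angle $(k+2)\pi$ on the double corresponds to a zero of order $k$ of $dG^2$. Reading off the angles gives
\begin{equation}\label{F}
G'(z)^2=F(z)=\frac{(z-\gamma)^2(z-\mu)^2(z-\alpha)(z-\bar\alpha)}{(z-a_0)(z-\beta)(z-E_0)(z-\bar E_0)},
\end{equation}
with cancellations when some parameters vanish. Here $\alpha$ is real and exceeds $\mu$ if $d>0$, while $\im\alpha>0$ if $\ell_0>0$. All periods of $dG$ on the curve $\sqrt F$ are real, because the gluing maps are $G\mapsto\pm G+\text{real constant}$. The behavior at infinity gives
\begin{equation}\label{sum}
2\gamma^k+2\mu^k+2\re\alpha^k-a_0^k-\beta^k-2\re E_0^k=2\zeta^k,\qquad k=1,2 .
\end{equation}

The marked points depend continuously on the five parameters, zero values included. To see this, note that while the marked points stay bounded, a curve of Euclidean diameter $\epsilon$ has $|dG|$-length at least $c(\epsilon)>0$, since a definite part of it avoids the six zeros of $F$. Take $\zeta=0$ and a convergent sequence of parameters. If the marked points were unbounded, we could rescale them so that the largest has modulus one. Their $|dG|$-distances would tend to zero, so they would merge at a point of the unit circle, contradicting (\ref{sum}) with $k=1$. Hence they are bounded, and the maps $z(s,\eta)$ are equicontinuous. Any limit respects the gluing, is holomorphic, is real on the boundary and satisfies $z^2/2=G+O(1)$. It is therefore the uniformizing map of the limit surface.

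We call $G$ \textit{admissible} for the data $(\zeta,a,b,E)$ if two conditions hold:

(i) either $m=0$ and $\mu\le a$, or $m>0$, $a_0=a$ and $\beta=\min(\mu,b)$;

(ii) either $\ell=0$ and $h(E)\le0$, or $\ell>0$ and $E_0=E$.

\noindent For an admissible $G$ we have $\Delta h=2|dG|$ on $B$, and $\Delta h=0$ elsewhere in the half-plane. On the real axis $h=0$ outside $[a,b]$, and, with $y=\im z$,
\begin{equation}\label{sig}
h\le0,\qquad h_y\ge0,\qquad h\,h_y=0\qquad\text{on }[a,b].
\end{equation}

\subsection{Uniqueness}

We use the length-area method with an interception argument of Jenkins' type, as applied to focusing NLS spectra by Bertola and Tovbis \cite{bt}. Let $h$ and $\tilde h$ be admissible for the same data, and put $\psi=\tilde h-h=O(1/z)$. Green's formula gives
\begin{equation}\label{green}
\iint|\nabla\psi|^2=2\int_B\tilde h\,|dG|+2\int_{\tilde B}h\,|d\tilde G|+\int_a^b(\tilde hh_y+h\tilde h_y)\,dz .
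\end{equation}
The last integral is nonpositive by (\ref{sig}).

Through each point $p\in B$ passes a line made of two rays $s=\text{const}$ of $\Omega_+$, and it separates $E$ from the real axis. The set $\{\tilde h\le0\}$ connects $E$ to the real axis. Hence the line contains a point, at some height $\eta_0$, where $\psi\le-\eta_0$. If $\tilde h(p)=\psi(p)>0$, the Cauchy-Schwarz inequality along the line gives
\[
\int\psi_\eta^2\,d\eta\ge\frac{(\tilde h(p)+\eta_0)^2}{\eta_0}\ge4\tilde h(p),
\]
and otherwise the final bound is trivial. So the first term in (\ref{green}) is at most half the Dirichlet integral of $\psi$ over the strip swept by these lines. The same holds for the second term. Therefore $\nabla\psi=0$ outside the strip, which forces $F=\tilde F$ and $G=\tilde G$.

\subsection{Existence}

The phase function with $\ell=0$ that satisfies (i) is elementary:
\begin{equation}\label{G0}
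G_0=\frac12\Big(z+\frac{a+\beta}{2}-2\zeta\Big)\sqrt{(z-a)(z-\beta)}+\text{const},
\end{equation}
where $\beta$ is the point of $[a,b]$ nearest to $(4\zeta-a)/3$. For this function
\begin{equation}\label{mu0}
\zeta=\mu\quad(\mu\le a),\qquad \zeta=\frac{a+3\mu}{4}\quad(a\le\mu\le b),\qquad \zeta=\mu+\frac{(b-a)^2}{4(a+b-2\mu)}\quad(\mu\ge b).
\end{equation}
Since $\prt_\zeta\im G_0=-\im\sqrt{(z-a)(z-\beta)}<0$, the value $\im G_0(E)$ decreases from $+\infty$ to $-\infty$. Let $\zeta_2(a,b,E)$ be its zero. Then $G_0$ is admissible exactly for $\zeta\ge\zeta_2$.

It remains to cover the connected open set $\mathcal D=\{(\zeta,a,b,E):\zeta<\zeta_2\}\subset\mathbb R^5$. Consider the open set of points $(\zeta,\ell,\ell_0-d,r_1,r_2)\in\mathbb R^5$ with $\ell>0$ and $\max(r_1,r_2)>0$. Writing $r^\pm=\max(\pm r,0)$, we assign to such a point the surface with $m=r_1^+$, $m_0=r_2^-$, and the data
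\[
a=a_0+r_1^-,\qquad b=\beta+r_1^-+r_2^+,\qquad E=E_0 .
\]
This lists each admissible function with $\ell>0$, together with its data, exactly once. The map is continuous. By uniqueness it is injective and takes values in $\mathcal D$. By Brouwer's theorem on invariance of domain, it is a homeomorphism onto an open subset of $\mathcal D$.

To show that the image is closed, let its points converge in $\mathcal D$. By (\ref{sum}), $\mu+\re\alpha$ and $\mu^2+\re\alpha^2$ are bounded. If $|\mu|\to\infty$, then $\alpha=-\mu+i\sqrt2|\mu|+o(\mu)$. The period of $dG$ along $|z|=|\mu|/2$ is then $\pm2\pi i\sqrt3\mu^2(1+o(1))$, which is not real. So the marked points are bounded. The five parameters do not exceed the $|dG|$-distances between these points, and hence they converge along a subsequence. By continuity the limit is admissible. It has $\ell>0$ because $\zeta<\zeta_2$, and $\max(r_1,r_2)>0$ because $a<b$. Thus the image is all of $\mathcal D$. The same compactness gives continuity at $\zeta=\zeta_2$.

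We have proved that \textit{for every $(\zeta,a,b,E)$ there is exactly one admissible phase function, and it depends continuously on the data.}

If $m=\ell_0=0$, Eqs.~(\ref{sum}) give the plane-wave phase of Ref.~\cite{bks},
\begin{equation}\label{pw}
\mu,\ \alpha=\tfrac12\Big[\zeta+\re E\mp\sqrt{(\zeta-\re E)^2-2(\im E)^2}\Big].
\end{equation}
For an interval $[a,b]$ far to the right, $\zeta_2=\re E$. Hence $\zeta\le\re E-\sqrt2\im E$ in (\ref{pw}), with equality for $d=0$. As $\ell/d\to0$ we have $\im E/(\alpha-\mu)\to0$, so by scaling and translation all such $\zeta$ occur. In particular (\ref{pw}) is the admissible solution for large negative $\zeta$.

\subsection{Monotonicity}

The classification depends on the fact that $\mu$ never turns back as $\zeta$ grows. For $\zeta\ge\zeta_2$ this is seen from (\ref{mu0}). Let $\zeta<\zeta_2$, and assume for now that $\ell_0+d>0$ and $\mu\ne a,b$.

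The distinct zeros of $F$ obey (\ref{sum}) and the reality of the periods. A variation of these zeros that preserves both conditions to first order, at fixed data, changes $dG$ by a holomorphic differential with real periods. Such a differential is zero, and so is the variation. By the implicit function theorem the zeros are real-analytic in $\zeta$. Denoting $\prt_\zeta$ by a dot, we put
\begin{equation}\label{T}
dp=-\prt_\zeta dG=T\,dG,\qquad
T=\frac{\dot\gamma}{z-\gamma}+\frac{e_\mu\dot\mu}{z-\mu}+\frac12\Big(\frac{\dot\alpha}{z-\alpha}+\frac{\dot{\bar\alpha}}{z-\bar\alpha}\Big).
\end{equation}
Here $e_\mu=1/2$ for $a<\mu<b$ and $e_\mu=1$ otherwise, and the first term is absent if $m=0$.

The differentials $dp$ and $d\omega=dG+\zeta\,dp$ have real periods and principal parts $dz$ and $z\,dz$. They satisfy $\prt_\zeta d\omega=\zeta\,\prt_\zeta dp$, that is, $\prt_tdp+\prt_xd\omega=0$. These are the Whitham equations in the form of Flaschka, Forest and McLaughlin \cite{ffm}. The branch points of $\sqrt F$ are their Riemann invariants.

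The function $v=-\prt_\zeta h=y+O(1/z)$ is harmonic in $\Omega_\pm$ and across $I$ and $J$. It has zero normal derivative on the slit and vanishes on the rest of the free boundary. Its continuation through $B$ is $-v$, so the ordinary maximum principle does not apply. We replace it by an energy argument in the spirit of Beurling and Deny \cite{bd}.

Let $\tau$ be the $|dG|$-distance from the finite end on $J$, and from $\alpha$ on $I$ and $B$. Let $v_J,v_I,v_B$ be the traces of $v$ as functions of $\tau$, with $v_B$ taken on the side $s=\ell_0+2\ell-\tau$ and extended by zero for $\tau>\ell$. We claim that
\begin{equation}\label{cone}
v_I\ge0,\qquad v_J\ge|v_B| .
\end{equation}

Any triple $f=(f_J,f_I,f_B)$ defines boundary values on the two lines $\eta=0$: they are $f_J$ and $f_I$ on $J$ and $I$, $\pm f_B$ on the two sides of $B$, and zero elsewhere. Extend them harmonically to $\Omega_\pm$, with sublinear growth and the Neumann condition on the slit. For a compactly supported triple $g$ put
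\[
\mathcal E(f,g)=\pi\sum_\pm\iint_{\Omega_\pm}\nabla f\cdot\nabla g=-\pi\sum_\pm\int_{\eta=0}g\,f_\eta\,ds .
\]
The matching conditions for $v$ say that $\mathcal E(v,g)=0$. The traces of $v$ vanish at the ends of the arcs at least like the power $1/3$ of the distance, so all the integrals below converge. Let $\mathcal E_0$ be the same form without the slit.

If $f_I,f_J\ge0$, the slit can only increase the extension of $f$ in the quadrant $s>-m_0$ of $\Omega_-$. Indeed, the part of the extension that is even about $s=-m_0$ is unaffected. The odd part is nonnegative in the quadrant by the maximum principle, whereas without the slit it vanishes on $s=-m_0$. Comparing normal derivatives, we get $\mathcal E(f,g)\le\mathcal E_0(f,g)$ whenever $f$ and $g$ obey (\ref{cone}).

Now split each of $v_J+v_B$, $v_J-v_B$ and $v_I$ into its positive and negative parts. This gives $v=f-g$, where $f$ and $g$ obey (\ref{cone}) and $f_Jg_J+f_Bg_B=f_Ig_I=0$ at equal arguments. The triple $g$ has compact support, since $v_J\to+\infty$. On a half-plane our form is
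\[
\frac12\iint k(s-s')[f(s)-f(s')][g(s)-g(s')]\,ds\,ds',\qquad k(s)=s^{-2}.
\]
The products at equal arguments cancel. With $f$ evaluated at $\tau$ and $g$ at $\tau'$, we obtain
\begin{align}
-\mathcal E_0(f,g)=\iint\Big\{&2k_0(f_Jg_J+f_Bg_B)-2k_2f_Bg_B+k_1f_Jg_B+k_1'f_Bg_J\notag\\
&+2k_0f_Ig_I+f_I(k_3g_J-k_1g_B)+(k_3f_J-k_1'f_B)g_I\Big\}\,d\tau\,d\tau',\label{form}
\end{align}
where
\begin{gather*}
k_0=k(\tau-\tau'),\qquad k_1=k(d+\tau+\tau')-k(d+2\ell+\tau-\tau'),\\
k_2=k(2\ell-\tau-\tau'),\qquad k_3=k(\tau+\tau')+k(2\ell+\tau+\tau'),
\end{gather*}
and $k_1'$ is $k_1$ with $\tau$ and $\tau'$ exchanged.

Wherever they occur, $k_1$ and $k_1'$ lie between $0$ and $\min(k_0,k_3)$. Hence the second line of (\ref{form}) is nonnegative, and so is the first if $\tau>\ell$ or $\tau'>\ell$. For $\tau,\tau'<\ell$ it suffices to test the first line on the extreme vectors $(f_J,f_B),(g_J,g_B)=(1,\pm1)$. Its values are
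\[
4k_0-2k_2\pm(k_1+k_1')\qquad\text{and}\qquad 2k_2\pm(k_1-k_1').
\]
They are nonnegative because $k_2\le k_0$ and $|k_1-k_1'|\le k(2\ell-|\tau-\tau'|)\le k_2$. Thus $\mathcal E(g,g)=\mathcal E(f,g)\le\mathcal E_0(f,g)\le0$. So $g=0$, and (\ref{cone}) is proved.

By (\ref{T}), the leading term of $v$ near $\mu$ is $C\dot\mu\,\im(z-\mu)^{e_\mu}$ with $C>0$. Since $v\ge0$ on $I\cup J$, we get $\dot\mu\ge0$. Suppose that $\dot\mu=0$. Then $v=T(\mu)h+o(|G-G(\mu)|)$, and the values of $v$ at height $\eta$ above $\mu$ in $\Omega_+$ and in $\Omega_-$ add up to $o(\eta)$. (If $\mu$ is a foot of the slit, we take the side $s=+0$.) On the other hand, this sum is at least the sum of the two Poisson integrals without the slit. By (\ref{cone}), the contribution of $B$ is dominated by that of $J$ in $\Omega_-$. The contribution of $J$ in $\Omega_+$ is at least $c\eta$ with $c>0$. This contradiction shows that $\dot\mu>0$.

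Next we show that $\dot\alpha<0$ when $d>0$. Otherwise $T_1=T-\dot\gamma/(z-\gamma)$ is decreasing on $(a,\beta)$. On this interval $dG=\pm i(z-\gamma)w(z)\,dz$ with $w>0$, and both $dG$ and $T\,dG$ have zero integral. Hence, if $m>0$,
\begin{equation}\label{gam}
\dot\gamma\int_a^\beta w\,dz=-\int_a^\beta[T_1(z)-T_1(\gamma)](z-\gamma)w\,dz>0 .
\end{equation}
All residues of $T$ are then nonnegative, so $\im T<0$ in the upper half-plane. This is impossible, because $\int_B\im T\,dG=v(E)-v(\alpha)=0$ and $dG$ is real and of one sign on $B$.

We can now remove the temporary assumptions. If $\mu=a$, move $[a,b]$ to the right, and if $\mu=b$, increase $b$. By uniqueness and the inequality $\dot\mu>0$ for the new data, this does not change $G$ at $\zeta$ or slightly below it. So $\dot\mu>0$ and $\dot\alpha<0$ hold there for the left derivatives, which suffices for the monotonicity of continuous functions. In particular $\alpha-\mu$ decreases while $d>0$, so the set where $d>0$ is a half-line $\zeta<\zeta_1$. We have $\zeta_1<\zeta_2$, since $\alpha\to E$ as $\zeta\to\zeta_2$.

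Finally, suppose that $\ell_0=d=0$ at some $\zeta'\in(\zeta_1,\zeta_2)$. Making $d$ slightly positive produces nearby data with $\ell_0=0$ for all $\zeta\le\zeta'$. By continuity the original data have $\alpha=\mu$ on all of $[\zeta_1,\zeta']$. There $\gamma$ and $\zeta$ are determined by $\mu$ through $\int_a^\beta dG=0$ and (\ref{sum}), so $\mu$ ranges over an interval. Differentiating with respect to $\mu$ instead of $\zeta$, we reach the contradiction that follows (\ref{gam}).

We have proved that \textit{$\mu(\zeta)$ is a continuous increasing bijection of $\mathbb R$, and there are $\zeta_1<\zeta_2$ with the following properties. For $\zeta<\zeta_1$ the band joins $E$ to a real point $\alpha>\mu$. For $\zeta_1<\zeta<\zeta_2$ it joins $E$ to a nonreal point $\alpha$. For $\zeta>\zeta_2$ it is absent.} We define $\zeta_a<\zeta_b$ by $\mu(\zeta_a)=a$ and $\mu(\zeta_b)=b$.

\section{Long-time asymptotics}\label{sec4}

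Call $\zeta$ \textit{regular} if $\zeta\ne\zeta_1,\zeta_2$ and $\mu(\zeta)\ne a,b,0,z_*$. By monotonicity, at most six values are excluded. A regular $\zeta$ is of \textit{contact type} if $\mu\notin[a,b]$ and $\mathcal A(\mu)<0$, with the branches of $R_j$ specified below. Let $P(z)$ be the monic polynomial whose simple zeros are the branch points of $\sqrt F$, multiplied by $(z-\mu)^2$ in the contact case.

We study $Q(x+x',t+t')$ for $x=\zeta t$, $t\to\infty$ and bounded $x',t'$. Extend $G$ by $G^*=G$, with $G'$ and $\sqrt P$ cut along $[a,\beta]\cup B\cup\bar B$. We replace $M$ by $N=\Phi(x+x',t+t';z)\,W(z)$, where $W$ is piecewise analytic with $\det W=1$. The jumps of $N$ are the matrices $W_i^{-1}W_k$ formed from neighboring pieces.

\subsection{Outer regions}

Enlarge $r$ so that the circle $|z|=r$ encloses all cuts. Surround $\mu$ by a small disk, and also $\alpha$ and $\bar\alpha$ if $\zeta_1<\zeta<\zeta_2$. Outside the disks, enclose $I$, $J$ and their mirror images in thin lenses. The lenses around $J$ and $\bar J$ widen to meet $|z|=r$ at the four rays. The rest of $|z|<r$ consists of a part $\mathcal D_L$ on the side of $\Omega_+$ and a part $\mathcal D_R$ on the side of $\Omega_-$. One contour serves all $\zeta$ close to a given regular value.

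In $\mathcal D_j$ we continue $G$ and $R_j$ from infinity, with $R_L$ cut along $B\cup\bar B$ and $R_R$ along $[a,b]$. From there they are continued into the lenses and disks. Set
\begin{equation}\label{W}
W=\begin{cases}
\Theta\,e^{i[tG/2-\theta(x',t')]\sigma_3},&|z|>r,\\[2pt]
\exp\big[\tfrac{it}{2}(G-G_j)H_j/R_j\big],&z\in\mathcal D_j,\\[2pt]
(y_R^+,y_L^-)\,e^{itG\sigma_3/2},&z\text{ in an upper lens},
\end{cases}
\end{equation}
and define $W$ in the lower lenses by $W^\dagger=W$. The real constants are $G_L=G(E)$ if $E\in\mathcal D_L$, $G_R=G(a)$ if $a\in\mathcal D_R$, and zero otherwise. Both $G-G_j$ and $R_j$ change sign across the cuts, so $W$ is analytic and symmetric in all of $\mathcal D_j$. In the lenses the two eigenvectors are independent, because $z$ is not real, and we normalize their determinant to one.

The jump between $\mathcal D_R$ and an upper lens consists of terms that depend on $t$ only through constant phase factors, and one term of size $|e^{-itG}|=e^{th}$. The latter is exponentially small, since $h<0$ there. On the side of $\mathcal D_L$ the extra term has size $e^{-th}$ with $h>0$. The jumps on the rays are exponentially close to $I$, and those on $|z|=r$ depend on $t$ only through phase factors.

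\subsection{Local solutions}

The lines $h=0$ divide each disk into sectors. In each sector select the eigenvector $e_k$ of the relevant matrix $H_j$: it is $y_j^+$ if $h<0$ and $y_j^-$ if $h>0$. These vectors extend analytically to the whole disk, and they are pairwise independent because $\zeta$ is regular. We define $W$ in the disk by
\begin{equation}\label{loc}
W^{-1}e_k\;\propto\;C_t\begin{pmatrix}u_k(s)\\u_k'(s)\end{pmatrix}\quad\text{for all }k,\qquad \det C_t=1,
\end{equation}
where $s=s(z)$ and the $u_k$ solve one second-order equation, each decaying in its own sector. Three distinct lines can always be mapped to three distinct lines, and four to four if the cross-ratios agree. The Wronskians of the $u_k$ do not depend on $t$, so the proportionality factors are analytic, nonzero and independent of $t$.

At $z_0=\alpha$, and at $z_0=\mu$ if $a<\mu<b$, there are three sectors. We take
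\[
\tfrac23\xi^{3/2}=-\tfrac i2[G-G(z_0)],\qquad s=t^{2/3}\xi,\qquad u_k=\mathrm{Ai}(e^{2\pi ik/3}s),\qquad C_t=t^{\sigma_3/6}.
\]
On the boundary of the disk, the right side of (\ref{loc}) is a constant multiple of
\[
e^{\mp it[G-G(z_0)]/2}\big[(\xi^{-1/4},\pm\xi^{1/4})^T+O(1/t)\big]
\]
for $e_k=y^\pm$ \cite{dlmf}. The disk at $\bar\alpha$ is filled by symmetry.

If $\mu\notin[a,b]$, there are four sectors at $\mu$. Counterclockwise from the upper right, their vectors are $y_L^-,y_R^+,y_R^-,y_L^+$. We take the parabolic cylinder functions
\[
u_0=D_\nu(s),\qquad u_1=D_{-\nu-1}(-is),\qquad u_{k+2}(s)=u_k(-s).
\]
Their Wronskians are $[u_0,u_1]=-[u_2,u_3]=ie^{i\pi\nu/2}$ and $[u_3,u_0]=-[u_1,u_2]=ie^{-i\pi\nu/2}$ \cite{dlmf}. Their cross-ratio is thus $e^{2\pi i\nu}$, which agrees with (\ref{cross}) if $\nu=\nu(z)$. We choose the branch with
\begin{equation}\label{kappa}
\nu(\mu)=i\kappa\ \ \text{if }\mathcal A(\mu)>0,\qquad \nu(\mu)=-\tfrac12+i\kappa\ \ \text{if }\mathcal A(\mu)<0,\qquad \kappa=-\frac{\ln|\mathcal A(\mu)|}{2\pi}.
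\end{equation}

Let $\xi^2=-2i[G-G(\mu)]$, with $\xi>0$ in the middle of the first sector. To absorb the variation of $\nu(z)$, put $\Lambda=-2iG+2\nu(z)t^{-1}\ln t$, let $z_t=\mu+O(t^{-1}\ln t)$ be its critical point, and set $s^2=t[\Lambda(z)-\Lambda(z_t)]$. Then
\[
s=\sqrt t\,\big[\xi+O(t^{-1}\ln t)\big],\qquad t^{\nu(z)/2}e^{-s^2/4}=t^{\nu(\mu)/2}e^{it[G-G(\mu)]/2}\big[1+O(t^{-1}\ln^2t)\big].
\]
We use $D_\nu(s)=s^\nu e^{-s^2/4}[1+O(s^{-2})]$ for $|\arg s|<3\pi/4$, together with its derivative.

If $\mathcal A(\mu)>0$, take $C_t=t^{-i\kappa\sigma_3/2}\left(\begin{smallmatrix}1&0\\s/2&1\end{smallmatrix}\right)$. Apart from the factors $e^{\pm it[G-G(\mu)]/2}$, the right side of (\ref{loc}) on the boundary circle is, for $k=0,1$,
\begin{equation}
\xi^\nu\begin{pmatrix}1\\0\end{pmatrix}+O(t^{-1/2}),\qquad i(-i\xi)^{-\nu}\begin{pmatrix}0\\1\end{pmatrix}+O(t^{-1/2}).
\end{equation}
In the contact case take $C_t=(t^{1/4}/\sqrt2)^{\sigma_3}$. The corresponding vectors are
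\begin{equation}\label{contactloc}
\frac{t^{i\kappa/2}\xi^\nu}{\sqrt2}\begin{pmatrix}1\\-\xi\end{pmatrix}+O\Big(\frac{\ln^2t}{t}\Big),\qquad
\frac{t^{-i\kappa/2}(-i\xi)^{-\nu-1}}{\sqrt2}\begin{pmatrix}1\\ \xi\end{pmatrix}+O\Big(\frac{\ln^2t}{t}\Big).
\end{equation}
In both cases the vectors for $k=2,3$ have the same directions and the same dependence on $t$. It is known from the nonlocal NLS equation that a real part of $\nu$ changes the decay rate of radiation \cite{rs}. Here the real part is exactly $-1/2$, and the contribution of the stationary point does not decay at all.

Each of these expansions is valid in the sector of $u_k$ and in the two neighboring open sectors. At any point of a boundary circle the outer matrix (\ref{W}) is $(y^+,y^-)e^{itG\sigma_3/2}$ times a matrix that depends on $t$ only through phase factors. Near the lines $h=0$ both columns $y^\pm$ are among the $e_k$. Elsewhere one column is $e_k$, and the other is a combination of $e_k$ and a neighbor, in which $e_k$ makes an exponentially small contribution. So the exponentials cancel on the whole circle.

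\subsection{Model problem}

We have shown that the jump of $N$ equals $\mathcal J+O(\varepsilon)$ in $L^1\cap L^\infty$, where $\mathcal J$ is given by the leading terms above and
\begin{equation}\label{eps}
\varepsilon=\begin{cases}t^{-1},&a<\mu<b,\\ t^{-1}\ln^2t,&\text{in the contact case},\\ t^{-1/2},&\text{otherwise}.\end{cases}
\end{equation}
The matrix $\mathcal J$ depends on $t$ only through $t^{i\kappa/2}$ and finitely many factors $e^{i\omega_kt}$ with real $\omega_k(\zeta)$. It therefore ranges over a precompact set. The times at which the $e^{i\omega_kt}$ return close to their given values are relatively dense, and $\ln t$ varies slowly. Hence each $\mathcal J$ is a limit of exact jumps along a sequence of times tending to infinity.

Every element of the closure of this set thus inherits the properties of the exact jumps. It is unimodular, consistent at the vertices, and symmetric away from the circle around $\mu$. On that circle $\mathcal J^\dagger=\mathcal JC$ with $C$ analytic and unimodular in the disk, because this holds for the exact jump with $C=W^{-1}W^\dagger$. So if a row $(f,g)$ satisfies the jump conditions, then so does $(\sigma zg^*,f^*)$, multiplied by $C^{-1}$ inside this disk. The vanishing argument of Sec.~\ref{sec2b} applies, and the model problem with jump $\mathcal J$ has a unique solution $N^0$.

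By compactness, the inverses of the singular integral operators are uniformly bounded. Consequently $\lim zN_{12}$ and $N_{11}(0)$ differ by $O(\varepsilon)$ from their values for $N^0$. Formula (\ref{rec}) gives $Q=Q^0+O(\varepsilon)$, where
\begin{equation}\label{Q0}
Q^0(x',t')=-i\,\frac{W_{11}(0)}{N^0_{11}(0)}\lim_{z\to\infty}zN^0_{12},\qquad |W_{11}(0)|=|N_{11}^0(0)|=1 .
\end{equation}
The variables $x',t'$ enter $\mathcal J$ only through $e^{-i\theta(x',t')\sigma_3}$ on $|z|=r$. By Sec.~\ref{sec2b}, $Q^0$ is an exact solution of the CLL equation in these variables. Let $\Psi^0$ be its wave function.

To identify $Q^0$, define $S=\sigma_3$ in the lenses and for $|z|>r$, and $S=H_j/R_j$ in $\mathcal D_j$. In the Airy, ordinary and contact disks, respectively, let
\[
S=\begin{pmatrix}0&\xi^{-1/2}\\ \xi^{1/2}&0\end{pmatrix},\qquad S=-\sigma_3,\qquad S=\begin{pmatrix}0&\xi^{-1}\\ \xi&0\end{pmatrix},
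\]
with $S^\dagger=-S$ defining it near $\bar\alpha$. By the formulas above, $\mathcal J$ maps the $\pm1$ eigenvectors of $S$ on one side of the contour to those on the other. Moreover, $\sqrt P\,S$ is analytic and nowhere zero in each region. Hence $\mathcal S=\sqrt P\,\Psi^0S(\Psi^0)^{-1}$ is a nowhere vanishing matrix polynomial, and
\begin{equation}\label{fg}
\mathcal S=\begin{pmatrix}f&g\\-\sigma zg^*&-f\end{pmatrix},\qquad \mathcal S_{x'}=[U,\mathcal S],\qquad \mathcal S_{t'}=[V,\mathcal S],\qquad f^2-\sigma zgg^*=P .
\end{equation}
If $\deg P=2k$, then $f=z^k+\dots$ is a real polynomial and $g=-2iQ^0z^{k-1}+\dots$. These are the equations for the squared basis functions that define a finite-gap solution with polynomial $P$. The sign of $f(0)$, which selects one of the two mappings from Riemann invariants to physical variables in Ref.~\cite{ivanov}, is also determined:
\begin{equation}\label{f0}
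f(0)=c_j\,\big(\sqrt P/R_j\big)\big|_{z=0},\qquad j=L\ \text{ if }\mu<0,\qquad j=R\ \text{ if }\mu>0 .
\end{equation}

We have proved that \textit{as $t\to\infty$, uniformly for $x/t$ in compact sets of regular values and for bounded $x',t'$,
\begin{equation}\label{main}
Q(x+x',t+t')=Q^0(x',t')+O(\varepsilon).
\end{equation}
Here $\varepsilon$ is given by (\ref{eps}), and $Q^0$ is the finite-gap solution (\ref{Q0}), which satisfies (\ref{fg}) and (\ref{f0}).}

\section{Key elements}\label{sec5}

The positions of $\zeta$ relative to $\zeta_1,\zeta_2$ and to $\zeta_a,\zeta_b$ give nine elements. They are listed in Table~\ref{tab1}.

\begin{table}[h]
\caption{The elements and the simple zeros of $P$ in each of them.}\label{tab1}
\begin{ruledtabular}
\begin{tabular}{llll}
&$\zeta<\zeta_a$&$\zeta_a<\zeta<\zeta_b$&$\zeta>\zeta_b$\\ \hline
$\zeta<\zeta_1$&$\mathrm P_u$: $E,\bar E$&$\mathrm{DSW}_m$: $E,\bar E,a,\mu$&CW: $E,\bar E,a,b$\\
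$\zeta_1<\zeta<\zeta_2$&$\mathrm{DSW}_f$: $E,\bar E,\alpha,\bar\alpha$&$\mathrm{TP}_1$: $E,\bar E,\alpha,\bar\alpha,a,\mu$&$\mathrm{TP}_2$: $E,\bar E,\alpha,\bar\alpha,a,b$\\
$\zeta>\zeta_2$&Vac: none&RW: $a,\mu$&$\mathrm P_s$: $a,b$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Plateaus and rarefaction waves}

If $P=1$, then $Q^0=0$ and we have a vacuum. If $\deg P=2$, Eqs.~(\ref{fg}) give $P=(z+f(0))^2-4nz$ and $Q^0_{x'}=i(n-f(0))Q^0$, so $Q^0$ is a plane wave. Away from rays of contact type, $\mathrm P_u$ and $\mathrm P_s$ are the unstable and stable boundary plateaus. The element RW is a rarefaction wave with
\begin{equation}
\mu=\frac{4\zeta-a}{3},\qquad |Q^0|=\frac12\Big|\sqrt{|\mu|}+\sigma\sgn f(0)\sqrt{|a|}\Big| .
\end{equation}

\subsection{Cnoidal and two-phase dispersive shock waves}

The element $\mathrm{DSW}_f$ has the modulation known from the focusing NLS equation \cite{egkk,bks}. The element $\mathrm{DSW}_m$ is a shock of mixed type, in which one real invariant moves while a real one and a complex pair stay fixed. CW is the unmodulated periodic wave with the same type of spectrum. (Periodic waves of this type for the derivative NLS equation appear in Ref.~\cite{cpu}.)

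The envelopes of the last two waves follow from (\ref{fg}) with $\deg P=4$. These equations show that at an extremum of $|Q^0|$ the two coefficients of $g$ have equal phases modulo $\pi$. With $z=\sigma\lambda^2$, the polynomial $P$ then splits into two real quartics exchanged by $\lambda\to-\lambda$. The roots of one of them have sum $2|Q^0|$ and product $f(0)$. Since $\re\sqrt{\sigma E}=A_L$, the extremal values are
\begin{equation}
|Q^0|=\Big|A_L\pm\frac12\big(\sqrt{|\beta|}+\sgn f(0)\sqrt{|a|}\big)\Big|,\qquad \beta=\min(\mu,b).
\end{equation}

In $\mathrm{TP}_1$ and $\mathrm{TP}_2$ the curve has genus two, so these are modulated two-phase waves. Three invariants, $\mu,\alpha,\bar\alpha$, move in $\mathrm{TP}_1$, and two, $\alpha,\bar\alpha$, in $\mathrm{TP}_2$. In both elements the four real unknowns $\gamma,\mu,\re\alpha,\im\alpha$ obey (\ref{sum}) together with
\begin{equation}
\int_a^\beta\sqrt F\,dz=0,\qquad \im\int_\mu^\alpha\sqrt F\,dz=0 .
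\end{equation}

\subsection{Contact dispersive shock waves}

On a ray of contact type, $P$ has a double zero at $\mu$ while $\mathcal S(\mu)\ne0$. The wave then carries an additional trigonometric phase of finite amplitude. By (\ref{contactloc}), this phase contains the term $\kappa\ln t$, with $\kappa$ given by (\ref{kappa}). The Whitham equations do not predict this drift.

Equation~(\ref{cross}) tells when this happens. For $\sigma\mu<0$ it gives $0<\mathcal A(\mu)<1$. For $\sigma\mu>0$ and $\mu\notin[a,b]$ it gives $\mathcal A(\mu)\notin[0,1]$. In the latter case $|\mu+c_j|>2A_j\sqrt{\sigma\mu}$, so $\mathcal A(\mu)$ has the sign of $s_Ls_R$, where $s_j=\sgn[(\mu+c_j)/R_j(\mu)]$.

The number $\mu+c_L$ has the sign $\sigma$, and $R_L(\mu)<0$ exactly when the band crosses the real axis. Hence $s_L=\sigma\sgn(\zeta-\zeta_1)$. Continuing $(z+c_R)/R_R$ along the real axis to infinity or to zero, we find that $s_R=-1$ exactly when $\mu$ lies between $0$ and $[a,b]$ and $\delta^2\rho^R>1+\delta u^R$. The last inequality says that the stable state is in the upper monotonicity region of Ref.~\cite{ivanov}. Thus \textit{a regular ray with $\mu\notin[a,b]$ is of contact type if and only if}
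\begin{equation}\label{crit}
\sigma\mu>0\qquad\text{and}\qquad \sigma s_R\,(\zeta-\zeta_1)<0 .
\end{equation}

On $\mathrm P_s$ we recover the contact DSW of Ref.~\cite{ivanov}, with the edges $\mu=b$ and $\mu=0$ given by (\ref{mu0}). In Vac, a ray of contact type has $P=(z-\zeta)^2$, and $\mathcal S(\zeta)\ne0$ forces $f(0)=n=\zeta$. In the original variables the vacuum is then replaced by the fan
\begin{equation}
\rho=\frac{1+\delta x/t}{\delta^2},\qquad u=-\frac1\delta ,
\end{equation}
which was also found for stable data in Ref.~\cite{ivanov}. In our problem contact waves can also ride on the unstable plateau and on cnoidal and two-phase waves. For example, if $\sigma=1$, the wave CW always carries one.

\section{Classification of wave patterns}\label{sec6}

A pattern is fixed by the order of the four edges $\zeta_1<\zeta_2$ and $\zeta_a<\zeta_b$. There are six strict orders, and it remains to find which data produce each of them.

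By uniqueness and monotonicity, $G$ does not depend on $[a,b]$ until $\mu$ reaches $a$. For an interval far to the right, Eqs.~(\ref{pw}) and (\ref{mu0}) give the values of $\mu$ at $\zeta_1$ and $\zeta_2$:
\begin{equation}
a_1=\re E-\frac{\im E}{\sqrt2},\qquad a_2=\re E .
\end{equation}
Hence $\zeta_k<\zeta_a$ if and only if $a>a_k$, for $k=1,2$.

In the same way, $G$ does not depend on $b$ until $\mu$ reaches $b$. For $a<a_k$, let $b_k=b_k(a,E)>a$ be the value of $\mu(\zeta_k)$ for large $b$. Then $\zeta_k<\zeta_b$ if and only if $b>b_k$, and $b_1<b_2$. By (\ref{G0}), $b_2$ is the unique root of
\begin{equation}\label{b2}
3\arg(E-b_2)+\arg(E-a)=2\pi .
\end{equation}
The number $b_1$ satisfies Eqs.~(\ref{sum}) with $\alpha=\beta=\mu=b_1$, together with
\begin{equation}
\int_a^{b_1}\frac{(z-\gamma)(b_1-z)^{3/2}}{\sqrt{z-a}\;|z-E|}\,dz=0 .
\end{equation}

Combining this with (\ref{main}), we obtain the classification. \textit{Read from the unstable state to the stable one, the long-time pattern is}

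\medskip
\begin{tabular}{lll}
$\bullet$ (A)&$a<a_1$, $b<b_1$:&$\mathrm P_u\,|\,\mathrm{DSW}_m\,|\,\mathrm{CW}\,|\,\mathrm{TP}_2\,|\,\mathrm P_s$;\\[2pt]
$\bullet$ (B)&$a<a_1$, $b_1<b<b_2$:\quad&$\mathrm P_u\,|\,\mathrm{DSW}_m\,|\,\mathrm{TP}_1\,|\,\mathrm{TP}_2\,|\,\mathrm P_s$;\\[2pt]
$\bullet$ (C)&$a<a_1$, $b>b_2$:&$\mathrm P_u\,|\,\mathrm{DSW}_m\,|\,\mathrm{TP}_1\,|\,\mathrm{RW}\,|\,\mathrm P_s$;\\[2pt]
$\bullet$ (D)&$a_1<a<a_2$, $b<b_2$:\quad&$\mathrm P_u\,|\,\mathrm{DSW}_f\,|\,\mathrm{TP}_1\,|\,\mathrm{TP}_2\,|\,\mathrm P_s$;\\[2pt]
$\bullet$ (E)&$a_1<a<a_2$, $b>b_2$:&$\mathrm P_u\,|\,\mathrm{DSW}_f\,|\,\mathrm{TP}_1\,|\,\mathrm{RW}\,|\,\mathrm P_s$;\\[2pt]
$\bullet$ (F)&$a>a_2$:&$\mathrm P_u\,|\,\mathrm{DSW}_f\,|\,\mathrm{Vac}\,|\,\mathrm{RW}\,|\,\mathrm P_s$.
\end{tabular}

\medskip\noindent
\textit{If one of the inequalities becomes an equality, two edges coincide and the element between them disappears. Contact waves are present exactly on the rays selected by (\ref{crit}).}

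All six cases occur for each sign of $\sigma$. Indeed, $E$ may be any point of the upper half-plane, $[a,b]$ may be any interval of the half-axis $\sigma z\ge0$, and the conditions are invariant under a common real shift of $a$, $b$ and $E$.

As an example, take $\delta=1$, $\rho^L=9$, $u^L=-2$, $\rho^R=1$ and $u^R=8$, with the unstable state on the left. Then $E=8+6i$, $[a,b]=[4,16]$, $a_1=8-3\sqrt2$ and $a_2=8$. Equation~(\ref{b2}) shows that $b>b_2$, so this is case (E). The shock $\mathrm{DSW}_f$ begins at $\zeta_1=8-6\sqrt2$, and the rarefaction wave ends at $\zeta_b=13$. By (\ref{pw}) and (\ref{crit}), a contact DSW occupies the part $-9/4<\zeta<\zeta_1$ of the unstable plateau. The velocities in the original frame are smaller by one.

\section{Conclusion}\label{sec7}

We have extended the solution of the Riemann problem for the generalized CLL equation to all jumps that cross the threshold of modulational instability. The patterns are made of nine elements of genus at most two, and they follow one of six sequences. Contact waves appear where the cross-ratio (\ref{cross}) is negative at the stationary point of the phase. These statements are proved, with the error bounds (\ref{eps}), for the solution constructed by inverse scattering.

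We have not addressed uniqueness for the Cauchy problem with discontinuous data, the transition layers around the exceptional rays, or jumps between two unstable states. In a real fiber the unstable plateau amplifies noise, so the patterns should be sought at distances shorter than the one at which this noise becomes appreciable. The results of Sec.~\ref{sec3} use only the quadratic form of $\theta$ and the points $a,b,E$, and we expect them to apply to other integrable models with self-steepening.

\end{document}
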